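\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Recovering Step Graphons from Edge Counts]{Recovering Step Graphons from the Distributions of Edge Counts}
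\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Graphons, size forcing, stochastic block models, $U$-statistics, conditional homomorphism densities.}
\subjclass[2020]{05C80, 60C05, 60F10}

\begin{abstract}
Let $X_n(W)$ be the number of edges in the $W$-random graph on $n$ vertices. A graphon $W$ is size forcible if the distributions of $X_n(W)$, $n\ge1$, determine it among all graphons, up to weak isomorphism. This notion comes from a question of S\'os. Constant graphons are known to be size forcible. Cooley, Kang, and Pikhurko proved the same for some families of 2-step graphons and left the general 2-step case open. We settle this problem: every 2-step graphon is size forcible. The result is a special case of a theorem for any number of steps, which also covers the graphon of every finite graph, all assortative and disassortative block models, and all semidefinite step graphons. No assumption is made on the competing graphon, and the main task is to prove that it is a step function. For this we use an expansion by conditional densities, resembling one that Bhattacharya, Chatterjee, and Janson used for fluctuations of subgraph counts, and apply it to the few vertices of a tilted sample that lie outside an extremal block.
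\end{abstract}

\maketitle

\section{Introduction}

The limits of dense graph sequences are represented by \emph{graphons}, the symmetric measurable functions $W:[0,1]^2\to[0,1]$; see \cite{LS06,Lovasz}. To sample from $W$, draw independent uniform points $\xi_1,\dots,\xi_n\in[0,1]$ and, given these, join each pair $i<j$ independently with probability $W(\xi_i,\xi_j)$. The result is the \emph{$W$-random graph} $G(n,W)$. Two graphons are \emph{weakly isomorphic} if they give the same distribution of $G(n,\cdot)$ for every $n$.

In 2012 S\'os asked whether it is enough to know the distribution of a single statistic of each sample, namely
\begin{align}
X_n(W):=|E(G(n,W))|
\end{align}
(see \cite{Csoka,CKP}). Call $U$ and $W$ \emph{size equivalent} if $X_n(U)$ and $X_n(W)$ have the same distribution for all $n$. Call $W$ \emph{size forcible} if every graphon that is size equivalent to $W$ is weakly isomorphic to $W$. Alon and, independently, Sliacan showed that the constant $1/2$ is size forcible. Cs\'oka \cite{Csoka} and, independently, Fox, {\L}uczak, and S\'os extended this to all constants; see \cite{CKP} for this history.

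The next case is that of step graphons, or stochastic block models. By a theorem of Lov\'asz and S\'os \cite{LovaszSos}, each of them is determined by finitely many subgraph densities. However, the moments of $X_n(W)$ give only sums of densities over graphs with prescribed numbers of vertices and edges, so this theorem does not apply. Cooley, Kang, and Pikhurko \cite{CKP} took up the 4-parameter family of 2-step graphons. They proved size forcibility for a 3-dimensional subfamily, in which one diagonal value is $0$ and the other parameters satisfy an inequality. They also treated the balanced bipartite graphons and the graphons with diagonal values $0$ and $1$. The general 2-step case was left open. All of these results for non-constant graphons require a diagonal value equal to $0$ or $1$.

In this paper we prove that every 2-step graphon is size forcible. More generally, a step graphon with any number of blocks and values $p_{ij}$ is size forcible whenever the numbers $p_{ii}+p_{jj}-2p_{ij}$ are all non-negative or all non-positive. The precise condition is weaker still (Theorem \ref{thm:main}). We also show that a step graphon with distinct values is size forcible if its largest or smallest value lies on the diagonal (Theorem \ref{thm:distinct}). These results do not cover all step graphons; see Section \ref{sec:problems}.

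The method has a parallel in the work of Bhattacharya, Chatterjee, and Janson \cite{BCJ} on fluctuations of subgraph counts, which builds on \cite{JN} and extends \cite{HPS}. There a count is split into terms according to the number of vertices involved, and the terms are computed from conditional homomorphism densities. The one-vertex term dominates unless it is constant. In that case, the \emph{regular} one, a two-point kernel takes over on a finer scale. We use a similar hierarchy in the opposite direction, to pass from the distribution to the graphon. Under an exponential tilt of $X_n$, all but a few sample points fall in a set on which the graphon is constant. The effect of the remaining points is a sum of $U$-statistics whose kernels are conditional densities. On a level set of the terms of order less than $j$, the term of order $j$ becomes visible on a scale of its own. This shows, one order at a time, that all these conditional densities take finitely many values. We can then remove the set and use induction.

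\subsection{Organization}
Section \ref{sec:results} contains the definitions and the main results, and Section \ref{sec:examples} gives examples. In Section \ref{sec:expansion} we derive the expansion of the tilted sample. The induction step is carried out in Section \ref{sec:removal}, and the theorems are proved in Section \ref{sec:proofs}.

\section{Size Forcing of Step Graphons}\label{sec:results}

We first introduce the generating functions (Section \ref{sec:prelim}) and the conditional densities (Section \ref{sec:conditional}) used throughout. The results are stated in Section \ref{sec:statement}.

\subsection{Preliminaries}\label{sec:prelim}

Lebesgue measure is denoted by $|\cdot|$, and sets and functions that agree a.e.\ are identified. A function is \emph{finitely valued} if it takes finitely many values outside a null set.

A \emph{kernel} is a symmetric measurable function $V:S^2\to[-1,1]$, where the \emph{domain} $S\subseteq[0,1]$ is measurable and may be empty. The letter $S$ always denotes the domain of the kernel under discussion, and $V[A]$ is the restriction of $V$ to $A^2$. A \emph{step kernel} is constant on the products of the \emph{blocks} of a finite partition of $S$; blocks have positive measure. For a simple graph $F$ on $[k]:=\{1,\dots,k\}$ put
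\begin{align}
t(F,V):=\int_{S^k}\prod_{ij\in E(F)}V(\xi_i,\xi_j)\dd\xi .
\end{align}
Two kernels are \emph{weakly isomorphic} if these numbers agree for all $F$. For graphons this is equivalent to the definition above \cite{Lovasz}. For a tuple $\xi$ of any length let
\[
\Pi_y(\xi):=\prod_{i<j}\bigl(1-yV(\xi_i,\xi_j)\bigr),
\]
and define the polynomials
\begin{align}\label{eq:Z}
Z_n(V;y):=\int_{S^n}\Pi_y(\xi)\dd\xi=\sum_{F\text{ on }[n]}(-y)^{|E(F)|}\,t(F,V),\qquad Z_0:=1.
\end{align}
We write $Z(V)$ for the sequence $(Z_n(V;\cdot))_{n\ge0}$. For a graphon, $Z_n(W;y)=\mathbb{E}(1-y)^{X_n(W)}$. Thus $U$ and $W$ are size equivalent if and only if $Z(U)=Z(W)$.

If $U$ is a kernel with values in $[0,1]$, $a\in[0,1]$, and $\eps=\pm1$, then
\begin{align}\label{eq:affine}
Z_n\bigl(\eps(U-a);y\bigr)=(1+\eps ay)^{\binom n2}\,Z_n\Bigl(U;\frac{\eps y}{1+\eps ay}\Bigr).
\end{align}
Hence a linear relation holds among sequences $Z(U)$ if and only if it holds among the corresponding sequences $Z(\eps(U-a))$.

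\subsection{Conditional Densities Relative to an Independent Set}\label{sec:conditional}

A set $K\subseteq S$ is \emph{independent} for $V$ if $V=0$ a.e.\ on $K^2$. Suppose that $K$ is independent and $\alpha:=|K|>0$.

\begin{definition}
For $\xi_1,\dots,\xi_j\in S\setminus K$, the \emph{$j$-point conditional density} relative to $K$ is
\begin{align}
e_j(\xi_1,\dots,\xi_j):=\frac1\alpha\int_K\prod_{i=1}^jV(\xi_i,\zeta)\dd\zeta .
\end{align}
We write $d:=e_1$. For $\xi\in(S\setminus K)^k$ put $E_j(\xi):=\sum_{i_1<\dots<i_j}e_j(\xi_{i_1},\dots,\xi_{i_j})$, with $E_0:=1$.
\end{definition}

In the terminology of \cite{BCJ}, $e_j$ is the conditional density of a star with $j$ marked leaves, with the center restricted to $K$. The $U$-statistics $E_j$ are, up to sign, the coefficients of the polynomial
\begin{align}\label{eq:R}
R_\xi(y):=\frac1\alpha\int_K\prod_{i=1}^k\bigl(1-yV(\xi_i,\zeta)\bigr)\dd\zeta=\sum_{j=0}^k(-y)^jE_j(\xi).
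\end{align}
Sorting tuples by their number of entries outside $K$ gives
\begin{align}\label{eq:T}
Z_n(V;y)=\sum_{k=0}^nT_{n,k}(K;y),\qquad
T_{n,k}(K;y):=\binom nk\alpha^{n-k}\int_{(S\setminus K)^k}\Pi_y(\xi)R_\xi(y)^{n-k}\dd\xi .
\end{align}

For a point $u\notin K$, decompose $V(u,\cdot)=d(u)+\bar V_u$ orthogonally in $L^2(K,\mathrm{d}\zeta/\alpha)$, and let $\Gamma(u,v):=\langle\bar V_u,\bar V_v\rangle$. Then
\begin{align}\label{eq:Gamma}
e_2(u,v)=d(u)d(v)+\Gamma(u,v),\qquad
R_\xi(y)=\prod_{i}\bigl(1-yd(\xi_i)\bigr)+y^2\sum_{i<j}\Gamma(\xi_i,\xi_j)+O(y^3).
\end{align}
So where $d$ is constant, the leading variation of $R_\xi$ comes from the two-point kernel $\Gamma$. This is the analogue of the regular case in \cite{BCJ}.

\subsection{Statement of the Main Results}\label{sec:statement}

Let $W$ be a step graphon with blocks $I_1,\dots,I_q$ and value $p_{ij}$ on $I_i\times I_j$.

\begin{definition}\label{def:extreme}
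A number $a$ is a \emph{diagonal extreme} of a non-empty set $J\subseteq[q]$ if it is the largest or the smallest of the numbers $p_{ij}$ with $i,j\in J$, and
\[
i,j\in J\ \text{ and }\ p_{ij}=a\quad\Longrightarrow\quad p_{ii}=p_{jj}=a .
\]
\end{definition}

\begin{theorem}\label{thm:main}
If every non-empty $J\subseteq[q]$ has a diagonal extreme, then $W$ is size forcible. In particular, $W$ is size forcible if
\begin{align}\label{eq:sign}
p_{ii}+p_{jj}\ge2p_{ij}\ \text{ for all }i,j,\qquad\text{or}\qquad p_{ii}+p_{jj}\le2p_{ij}\ \text{ for all }i,j.
\end{align}
Hence every $2$-step graphon is size forcible.
\end{theorem}

The last two assertions follow from the first. Under the first alternative in \eqref{eq:sign}, the largest value on $J$ is a diagonal extreme, and under the second the smallest value is. For $q=2$ one of the two alternatives always holds.

A single diagonal extreme is enough when the corresponding row separates the other blocks.

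\begin{theorem}\label{thm:distinct}
Suppose that $p_{11}$ is strictly larger than all $p_{ij}$ with $(i,j)\ne(1,1)$, or strictly smaller than all of them. If $p_{12},\dots,p_{1q}$ are distinct, then $W$ is size forcible.
\end{theorem}

Neither theorem places any condition on the measures of the blocks.

\begin{remark}
Let $G_1,G_2,\dots$ be graphs whose orders tend to infinity. Suppose that, for each $n$, the number of edges spanned by a uniformly random set of $n$ vertices converges in distribution to $X_n(W)$. Every subsequence has a further subsequence that converges to a graphon \cite{LS06}, and this limit is size equivalent to $W$. So for $W$ as in either theorem, the whole sequence converges to $W$.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}(Finite graphs)
If all $p_{ii}=0$, then the second alternative in \eqref{eq:sign} holds. Thus the graphon of every finite simple graph is size forcible. The same holds with arbitrary positive vertex weights and arbitrary edge weights in $[0,1]$.
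\end{example}

\begin{example}(Assortative and disassortative models)
Condition \eqref{eq:sign} holds if $p_{ij}\le\min(p_{ii},p_{jj})$ for all $i,j$, and also if $p_{ij}\ge\max(p_{ii},p_{jj})$ for all $i,j$. This includes the planted partition model with any number of communities of any sizes.
\end{example}

\begin{example}(Semidefinite graphons)
Suppose that $W-c$ is positive or negative semidefinite for some constant $c$. Evaluating its quadratic form at $\one_{I_i}/|I_i|-\one_{I_j}/|I_j|$ gives \eqref{eq:sign}. In particular, $W(u,v)=f(u)f(v)$ is size forcible for every finitely valued $f:[0,1]\to[0,1]$.
\end{example}

\begin{example}(Random values)
Let $q\ge2$, and choose the $\binom{q+1}2$ values $p_{ij}$ independently and uniformly from $[0,1]$. The largest and the smallest are both off the diagonal with probability $(q-2)/(q+2)$. So, after relabeling the blocks, Theorem \ref{thm:distinct} applies with probability $4/(q+2)$.
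\end{example}

\section{Expansion Around the Largest Independent Sets}\label{sec:expansion}

Fix $\alpha\in(0,1]$, and let $\cK(V)$ be the family of independent sets of $V$ of measure exactly $\alpha$. It may be empty. We show that for small $y>0$ the integral \eqref{eq:Z} is dominated by tuples with few entries outside some $K\in\cK(V)$. This is an expansion of the low-temperature type familiar from statistical mechanics.

\begin{definition}
A kernel $V$ is \emph{admissible}, with \emph{gap} $\delta\in(0,1]$, if the following hold.
\begin{itemize}
\item[(A1)] $\iint V(u,v)g(u)g(v)\dd u\dd v\ge0$ for every bounded measurable $g\ge0$ on $S$.
\item[(A2)] Every independent set has measure at most $\alpha$, and $\cK(V)$ is finite.
\item[(A3)] For each $K\in\cK(V)$, the function $d$ relative to $K$ satisfies $d\ge\delta$ a.e.\ on $S\setminus K$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:copos}
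Suppose that $V$ satisfies {\rm(A1)}. Then $V\ge0$ a.e.\ on $S\times K$ for every independent set $K$. Moreover, for $0\le y\le1/2$ and a.e.\ $\xi\in S^n$,
\begin{align}\label{eq:Pi}
0\le\Pi_y(\xi)\le\exp\Bigl(\frac{yn}2-\frac{y^2}3\sum_{i<j}V(\xi_i,\xi_j)^2\Bigr).
\end{align}
\end{lemma}

\begin{proof}
For $A\subseteq S$ and $B\subseteq K$, apply (A1) to $g=\one_B+h\one_A$, divide by $h$, and let $h\downarrow0$. This gives $\int_{A\times B}V\ge0$ for all such $A,B$, which proves the first assertion.

Extend $V$ by zero. For a.e.\ $\xi$, all the pairs $(\xi_i,\xi_j)$ with $i\ne j$ are Lebesgue points of $V$. Apply (A1) to $g=\sum_i(2h)^{-1}\one_{[\xi_i-h,\xi_i+h]}$ and let $h\downarrow0$. Each of the $n$ diagonal terms is at most $1$, so $\sum_{i<j}V(\xi_i,\xi_j)\ge-n/2$. Now use $\log(1-t)\le-t-t^2/3$ for $|t|\le1/2$.
\end{proof}

The next lemma is a stability version of the formula for the independence ratio in \cite{CKP}. It is an instance of the large deviation upper bound for $U$-statistics (compare \cite{ES}), and we include a proof.

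\begin{lemma}\label{lem:local}
Suppose that $V$ satisfies {\rm(A2)}, and let $\gamma>0$. Let $B_n(c)$ be the set of $\xi\in S^n$ that satisfy $\sum_{i<j}V(\xi_i,\xi_j)^2\le cn^2$ and have, for every $K\in\cK(V)$, more than $\gamma n$ entries outside $K$. Then there is $c>0$ such that $|B_n(c)|\le\alpha^ne^{-cn}$ for all large $n$.
\end{lemma}

\begin{proof}
Suppose not, and fix $c\in(0,1)$. Then $|B_n(c)|>\alpha^ne^{-cn}$ for infinitely many $n$. Put $H:=V^2$, and choose $\lambda$ with $2e^{-\lambda c}\le\alpha^2e^{-4}$. Let $\cP$ be a finite partition of $S$ in which each $K\in\cK(V)$ is a union of cells. Let $H_\cP$ be obtained by averaging $H$ over products of cells, and let $D:=|H-H_\cP|$, extended by zero to $[0,1]^2$. We take $\cP$ so fine that $\iint e^{\lambda D}\le2$.

Let $\bar D(\xi)$ be the average of $D(\xi_i,\xi_j)$ over all pairs, and let $m:=\lfloor n/2\rfloor$. As in \cite{Hoeffding}, $\bar D$ is an average of averages over $m$ disjoint pairs. Hence Jensen's inequality gives $\int e^{\lambda m\bar D}\le2^m$, and
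\[
|\{\bar D>c\}|\le(2e^{-\lambda c})^m=o(\alpha^ne^{-cn}).
\]
There are at most $(n+1)^{|\cP|}$ possibilities for the numbers $(n_P)_{P\in\cP}$ of entries in the cells. So, for some arbitrarily large $n$, one of them is attained on a subset of $B_n(c)\cap\{\bar D\le c\}$ of measure at least $\alpha^ne^{-2cn}$. Let $g_c$ be the probability density equal to $n_P/(n|P|)$ on $P$. The set of all tuples with counts $(n_P)$ has measure at most $\exp(-n\int g_c\log g_c)$. Also, for any $\xi$ in our subset,
\[
\iint H\,g_c\otimes g_c=\iint H_\cP\,g_c\otimes g_c=\frac1{n^2}\sum_{i,j}H_\cP(\xi_i,\xi_j)\le3c+\frac1n .
\]
Therefore
\[
\int g_c\log g_c\le\log\frac1\alpha+2c,\qquad\iint H\,g_c\otimes g_c\le4c,\qquad\int_{S\setminus K}g_c\ge\gamma\quad(K\in\cK(V)).
\]

The first bound makes the functions $g_c$ uniformly integrable. Along a sequence $c\to0$ they converge weakly in $L^1$ to a probability density $g$, and $\int g\log g\le\log(1/\alpha)$ by lower semicontinuity. The functions $\int H(\cdot,v)g_c(v)\dd v$ converge pointwise and boundedly, so uniform integrability gives $\iint H\,g\otimes g=0$. Thus $K:=\{g>0\}$ is independent. By Jensen's inequality $\int g\log g\ge\log(1/|K|)$, so $|K|\ge\alpha$, and $K\in\cK(V)$ by (A2). But then $\int_{S\setminus K}g\ge\gamma$, a contradiction.
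\end{proof}

\begin{lemma}\label{lem:expansion}
Let $V$ be admissible with gap $\delta$.
\begin{itemize}
\item[(1)] Let $L>0$ and $k_0\ge4L/\delta$. For every sufficiently small fixed $y>0$, as $n\to\infty$,
\[
Z_n(V;y)=\sum_{K\in\cK(V)}\sum_{k=0}^{k_0}T_{n,k}(K;y)+O(\alpha^ne^{-Lyn}).
\]
\item[(2)] If $V\ge0$ and $y_n:=8\log n/(\delta n)$, then $Z_n(V;y_n)=O(\alpha^n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<y\le1/2$, $K\in\cK(V)$, and $\xi\in(S\setminus K)^k$ with $1\le k\le n/2$. By Lemma \ref{lem:copos}, the function $\sum_iV(\xi_i,\cdot)$ takes values in $[0,k]$ on $K$. Its mean on $K$ is at least $k\delta$. By convexity of $t\mapsto e^{-yt}$ on $[0,k]$,
\[
0\le R_\xi(y)\le1-\delta(1-e^{-yk})\le1-\frac\delta2\min(yk,1).
\]
Also $\Pi_y(\xi)\le2^k$ by \eqref{eq:Pi}. Hence
\begin{align}\label{eq:Tbound}
T_{n,k}(K;y)\le\alpha^n\binom nk\Bigl(\frac2\alpha\Bigr)^k\exp\Bigl(-\frac{\delta n}4\min(yk,1)\Bigr).
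\end{align}

Distinct $K,K'\in\cK(V)$ satisfy $|K\cap K'|<\alpha$. So we can choose $\gamma\in(0,1/2)$ such that, for large $n$ and all such $K,K'$,
\begin{align}\label{eq:gamma}
\sum_{k\le\gamma n}\binom nk\Bigl(\frac2\alpha\Bigr)^k\le e^{\delta n/8},\qquad
\sum_{k\le2\gamma n}\binom nk|K\cap K'|^{n-k}\le\alpha^ne^{-\gamma n}.
\end{align}
Take $c\le\min(\gamma,\delta/8)$ as in Lemma \ref{lem:local}. Put $\Delta:=(2n/\alpha)e^{-\delta yn/4}$, and assume that $\Delta\le1/2$.

Let $A_n(K)$ be the set of tuples with at most $\gamma n$ entries outside $K$. The integral of $\Pi_y$ over $A_n(K)$ is $\sum_{k\le\gamma n}T_{n,k}(K;y)$. Treating $k<1/y$ and $k\ge1/y$ separately in \eqref{eq:Tbound}, we see that the terms with $k>k_0$ sum to at most $\alpha^n(2\Delta^{k_0+1}+e^{-\delta n/8})$. Each intersection $A_n(K)\cap A_n(K')$ has measure at most $\alpha^ne^{-cn}$ by \eqref{eq:gamma}, and so does $B_n(c)$. On these sets $\Pi_y\le e^{yn/2}$. Every tuple outside $B_n(c)$ and outside all $A_n(K)$ satisfies $\sum_{i<j}V(\xi_i,\xi_j)^2>cn^2$. Let $M_n(y)$ be the essential supremum of $\Pi_y$ over tuples with this property, or $0$ if they form a null set. Then, uniformly in $y$,
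\[
Z_n(V;y)=\sum_{K\in\cK(V)}\sum_{k=0}^{k_0}T_{n,k}(K;y)+O\Bigl(\alpha^n\Delta^{k_0+1}+\alpha^ne^{(y/2-c)n}+M_n(y)\Bigr).
\]

For (1), take $y\le\min\{1/2,c/(L+1)\}$. We have $\delta(k_0+1)/4>L$, and $M_n(y)\le\exp(yn/2-cy^2n^2/3)$ by \eqref{eq:Pi}. So all three errors are $O(\alpha^ne^{-Lyn})$. For (2), take $k_0=0$. Now $\Delta=O(1/n)$, and $V\ge V^2$ gives $M_n(y_n)\le\exp(-cy_nn^2)=o(\alpha^n)$.
\end{proof}

\section{Removing an Independent Set}\label{sec:removal}

A kernel may have several largest independent sets. For this reason the induction step has to be formulated for sums.

\begin{prop}\label{prop:removal}
Let $Q_1,\dots,Q_s$ be non-negative step kernels. Suppose that whenever $Q_m$ vanishes on the product $I\times I'$ of two of its blocks, it also vanishes on $I\times I$ and $I'\times I'$. Let $\alpha$ be the largest measure of an independent set of any $Q_m$, and suppose that $\alpha>0$. Let $V_1,\dots,V_r$ be kernels such that
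\begin{align}\label{eq:sum}
\sum_{l=1}^rZ(V_l)=\sum_{m=1}^sZ(Q_m).
\end{align}
Let $\cV$ be the list of pairs $(V_l,K)$ with $K\in\cK(V_l)$, and $\cQ$ the list of pairs $(Q_m,K)$ with $K\in\cK(Q_m)$. Then both lists are finite, and the following hold.
\begin{itemize}
\item[(1)] For each pair and each $k\ge0$, the map $\xi\mapsto R_\xi$ is finitely valued on $(S\setminus K)^k$. For every polynomial $R$,
\begin{align}\label{eq:refined}
\sum_{\cV}\int_{(S\setminus K)^k}\one\{R_\xi=R\}\,\Pi_y(\xi)\dd\xi=\sum_{\cQ}\int_{(S\setminus K)^k}\one\{R_\xi=R\}\,\Pi_y(\xi)\dd\xi
\end{align}
as polynomials in $y$.
\item[(2)] We have
\begin{align}
\sum_{(V,K)\in\cV}Z(V[S\setminus K])&=\sum_{(Q,K)\in\cQ}Z(Q[S\setminus K]),\label{eq:rest}\\
\sum_{(V,K)\in\cV}Z(V)&=\sum_{(Q,K)\in\cQ}Z(Q).\label{eq:whole}
\end{align}
\item[(3)] For each $(V,K)\in\cV$, the restriction of $V$ to $(S\setminus K)\times K$ is a step function.
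\end{itemize}
\end{prop}

In sums over $\cV$ or $\cQ$, the symbols $S$, $\Pi_y$, $R_\xi$, and $e_j$ refer to the pair being summed over. The proof consists of six claims.

\begin{claim}\label{cl:admissible}
All the kernels $Q_m$ and $V_l$ are admissible.
\end{claim}

\begin{proof}
For $Q_m$, condition (A1) is clear. The blocks that meet an independent set in positive measure have an independent union. So each $K\in\cK(Q_m)$ is a union of blocks, and (A2) holds. If a block $I$ outside $K$ had $d=0$, then $Q_m$ would vanish on $I\times K$, hence on $I\times I$, and $K\cup I$ would be a larger independent set. So (A3) holds, with a gap $\delta_0$ common to all $m$.

Now let $V=V_l$ and $0<y\le1/2$. All terms in \eqref{eq:sum} are non-negative at $y$, so $Z_n(V;y)\le s$. For a bounded probability density $g$ on $S$, Jensen's inequality gives
\[
s\ge\|g\|_\infty^{-n}\int\Pi_y\,g^{\otimes n}\ge\|g\|_\infty^{-n}\exp\Bigl(\binom n2\iint\log(1-yV)\,g\otimes g\Bigr).
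\]
Letting $n\to\infty$ shows that $\iint\log(1-yV)\,g\otimes g\le0$. Divide by $y$ and let $y\downarrow0$ to get (A1).

Put $y_n:=8\log n/(\delta_0n)$. By \eqref{eq:sum} and Lemma \ref{lem:expansion}(2), there is a constant $C$ with $Z_n(V;y_n)\le C\alpha^n$ for large $n$. If $K$ is independent, then $\Pi_y=1$ on $K^n$, so $|K|\le\alpha$. If $K_1,\dots,K_N\in\cK(V)$ are distinct, then $|\bigcup_iK_i^n|=(N-o(1))\alpha^n$, so $N\le C$. This proves (A2). Finally, for $K\in\cK(V)$,
\[
C\alpha^n\ge T_{n,1}(K;y_n)=n\alpha^{n-1}\int_{S\setminus K}(1-y_nd)^{n-1}\ge(1+o(1))\sqrt n\,\alpha^{n-1}\,\bigl|\{d\le\delta_0/16\}\bigr|.
\]
Hence $d>\delta_0/16$ a.e., which is (A3).
\end{proof}

From now on $\delta$ is a gap common to all the kernels. By Lemma \ref{lem:copos}, each kernel takes values in $[0,1]$ on $(S\setminus K)\times K$. The next claim converts the asymptotic expansion into an exact identity.

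\begin{claim}\label{cl:test}
Let $L>0$ and $k_0\ge8L/\delta$. For all sufficiently small $y>0$, and every $\varphi\in C^\infty(\mathbb{R})$ that vanishes on $(-\infty,1-Ly]$,
\begin{align}\label{eq:test}
\Lambda(\varphi):=\Bigl(\sum_{\cV}-\sum_{\cQ}\Bigr)\sum_{k=0}^{k_0}\frac1{k!\,\alpha^k}\int_{(S\setminus K)^k}\varphi^{(k)}\bigl(R_\xi(y)\bigr)\,\Pi_y(\xi)\dd\xi=0 .
\end{align}
\end{claim}

\begin{proof}
Fix a small $y>0$, so that $\rho:=e^{-2Ly}<1-Ly$. The functional $\Lambda$ is a distribution supported in $[0,1]$. For $\varphi(t)=t^n$ we have $\varphi^{(k)}(t)/k!=\binom nkt^{n-k}$. So \eqref{eq:T}, \eqref{eq:sum}, and Lemma \ref{lem:expansion}(1), applied with $2L$, give $\Lambda(t^n)=O(\rho^n)$.

The Cauchy transform $G(z):=\Lambda\bigl((z-t)^{-1}\bigr)$ is analytic off $[0,1]$ and equals $\sum_n\Lambda(t^n)z^{-n-1}$ for $|z|>1$. This series converges for $|z|>\rho$, so $G$ extends analytically across $(\rho,\infty)$. A compactly supported distribution is the jump of its Cauchy transform across the real axis, up to the factor $2\pi i$. Hence $\Lambda$ vanishes on $(\rho,\infty)$.
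\end{proof}

We now examine the terms of \eqref{eq:R} in order. The first-order term is seen on the scale $y$.

\begin{claim}\label{cl:first}
The function $d$ is finitely valued for every pair in $\cV$.
\end{claim}

\begin{proof}
We show by induction on $i$ that, for all pairs, $d$ is finitely valued on $\{d<i\delta\}$. Since $d\le1$, this suffices. For $i=1$ the set is null. Assume the statement for $i$, put $L:=(i+1)\delta$, and fix $k_0\ge8L/\delta$.

If a tuple of length $k\ge2$ has $E_1<L$, then each of its entries has $d<i\delta$. So there is a finite set $\mathcal E$ containing all essential values of $E_1$ below $L$ that arise from $\cV$ with $2\le k\le k_0$, or from $\cQ$ with $1\le k\le k_0$. Let $[u,v]\subset(0,L)$ be disjoint from $\mathcal E$. Choose a smooth $\psi$ with $\psi=1$ on $(-\infty,u]$, $\psi=0$ on $[v,\infty)$, and $\psi'<0$ on $(u,v)$. Apply Claim \ref{cl:test} to $\varphi(t):=\psi((1-t)/y)$.

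By \eqref{eq:R}, $(1-R_\xi(y))/y=E_1(\xi)+O(y)$, uniformly for $k\le k_0$. So for small $y$ all terms with $k\ge2$ vanish, as do the terms from $\cQ$ with $k=1$. The terms with $k=0$ are bounded. For $k=1$ we have $R_\xi(y)=1-yd(\xi)$ and $\Pi_y=1$. Thus
\[
\frac1{\alpha y}\sum_\cV\int_{S\setminus K}|\psi'(d)|=O(1)\qquad(y\downarrow0).
\]
It follows that $d\notin(u,v)$ a.e. As $[u,v]$ was arbitrary, $d\in\mathcal E$ a.e.\ on $\{d<L\}$.
\end{proof}

On a level set of the lower-order terms, the term of order $j$ is seen on the scale $y^j$.

\begin{claim}\label{cl:higher}
For every $j\ge1$, the function $e_j$ is finitely valued for every pair in $\cV$.
\end{claim}

\begin{proof}
We use induction on $j$, starting from Claim \ref{cl:first}. Let $j\ge2$. Define the \emph{type} of a tuple $\xi$ to be the polynomial $\sum_{i<j}(-y)^iE_i(\xi)$. By the induction hypothesis, tuples of any given length have finitely many types. We treat the types of $j$-tuples in order of increasing $E_1$. So fix a type $p(y)=1-\ell y+\cdots$, and assume that $e_j$ is finitely valued on the $j$-tuples with $E_1<\ell$, for all pairs. Put $L:=\ell+1$ and fix $k_0\ge\max(j,8L/\delta)$.

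Consider the tuples of type $p$ and length $k\le k_0$. If $k<j$, then $E_j=0$. If $k>j$, then every $j$-element subtuple has $E_1\le\ell-\delta$, so $E_j$ is finitely valued. For pairs in $\cQ$, it is finitely valued for every $k$. Let $\mathcal E$ be the finite set of all these values, and let $[u,v]$ be disjoint from $\mathcal E$. Choose a smooth $\psi$ such that $\psi^{(j)}$ is positive on $(u,v)$ and zero elsewhere. Choose a smooth $\chi$ supported in $[-1,1]$ and equal to $1$ near $0$. Put
\[
\varphi(t):=\chi\Bigl(\frac{t-p(y)}{y^{j-1/2}}\Bigr)\,\psi\Bigl(\frac{t-p(y)}{(-y)^j}\Bigr).
\]
Since $j\ge2$, this function vanishes on $(-\infty,1-Ly]$ for small $y$, and Claim \ref{cl:test} applies.

For a tuple of type other than $p$, the quantity $|R_\xi(y)-p(y)|$ is at least a constant times $y^{j-1}$. Such tuples therefore contribute nothing to \eqref{eq:test} when $y$ is small. For a tuple of type $p$ we have $R_\xi(y)-p(y)=(-y)^j(E_j(\xi)+O(y))$, and hence
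\[
\varphi^{(k)}(R_\xi(y))=(-y)^{-jk}\,\psi^{(k)}\bigl(E_j(\xi)+O(y)\bigr).
\]
For small $y$ this vanishes if $k>j$, and also if $k=j$ and the pair is in $\cQ$. If $k<j$, it is $O(y^{-j(j-1)})$. Multiply \eqref{eq:test} by $(-y)^{j^2}$ and let $y\downarrow0$. Since $\Pi_y\to1$ uniformly, we obtain
\[
\sum_\cV\int_{\{\xi\in(S\setminus K)^j\text{ of type }p\}}\psi^{(j)}(e_j(\xi))\dd\xi=0 .
\]
Thus $e_j\notin(u,v)$ a.e.\ on the $j$-tuples of type $p$. As $[u,v]$ was arbitrary, $e_j\in\mathcal E$ a.e.\ there.
\end{proof}

\begin{claim}
Parts $(1)$ and $(2)$ of Proposition \ref{prop:removal} hold.
\end{claim}

\begin{proof}
The map $\xi\mapsto R_\xi$ is finitely valued by Claim \ref{cl:higher}. Fix $k$, and a polynomial $R$ that arises from a set of $k$-tuples of positive measure in $\cV$ or $\cQ$; for other $R$, both sides of \eqref{eq:refined} are zero. Put $L:=k+1$ and fix $k_0\ge8L/\delta$, so that $k_0\ge k$. For small $y>0$ we have $R(y)\ge(1-y)^k>1-Ly$. Moreover, the finitely many polynomials that arise from tuples of length at most $k_0$ take distinct values at $y$. Choose $\varphi$ equal to $(t-R(y))^k$ near $R(y)$, and zero near the other values and on $(-\infty,1-Ly]$. Then \eqref{eq:test} reduces to \eqref{eq:refined}. This holds for all small $y>0$, hence as a polynomial identity.

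Summing \eqref{eq:refined} over $R$ gives \eqref{eq:rest}. Multiplying it by $\binom nk\alpha^{n-k}R(y)^{n-k}$ and summing over $R$ and $k\le n$ gives \eqref{eq:whole}, by \eqref{eq:T}.
\end{proof}

The last claim identifies vertices with equal neighborhoods through their inner products in $L^2$. A similar device is used in \cite[Section 7]{BCJ}.

\begin{claim}
Part $(3)$ of Proposition \ref{prop:removal} holds.
\end{claim}

\begin{proof}
For a pair $(V,K)$ in either list, let $A:=S\setminus K$ and let $B:=1-V$ on $A\times K$. Then $0\le B\le1$. The inner product of two rows $B(u,\cdot)$ and $B(v,\cdot)$ in $L^2(K)$ is $\alpha R_{(u,v)}(1)$, which is finitely valued. Let
\[
C(\zeta,\zeta'):=\int_AB(u,\zeta)B(u,\zeta')\dd u
\]
be the inner product of two columns. By Fubini's theorem,
\[
\int_{K^2}C^k=\alpha^2\int_{A^k}R_\xi(1)^2\dd\xi\qquad(k\ge0).
\]
Set $y=0$ in \eqref{eq:refined}, multiply by $R(1)^2$, and sum over $R$. This shows that $\sum_\cV\int C^k=\sum_\cQ\int C^k$ for all $k$. Finite measures on $[0,1]$ are determined by their moments. Hence $C$ is finitely valued for every pair in $\cV$.

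Fix such a pair, with $|A|>0$. Let $\mathcal R\subseteq L^2(K)$ be the support of the image of Lebesgue measure under $u\mapsto B(u,\cdot)$. Define $\mathcal C\subseteq L^2(A)$ in the same way for the columns. By continuity, the inner products of points of $\mathcal R$, equal or not, lie in a finite set. So the distances between distinct points of $\mathcal R$ are bounded away from zero, and the same holds for $\mathcal C$.

Since $L^2(K)$ is separable, $\mathcal R$ is countable. Thus $A$ has a countable partition on whose cells the row is constant. Almost every column is then constant on these cells. The $[0,1]$-valued functions with this property form a compact subset of $L^2(A)$, so $\mathcal C$ is finite. Hence $K$ has a finite partition on whose cells the column is constant. The rows now lie in a compact subset of $L^2(K)$, so $\mathcal R$ is finite too. Therefore $B$ is a step function.
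\end{proof}

This completes the proof of Proposition \ref{prop:removal}.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:distinct}}\label{sec:proofs}

\subsection{An Algebraic Lemma}

To cancel terms in the induction, we need to compare kernels that are already known to be step functions. We do this by reduction modulo a prime, using the congruence behind Lucas' theorem.

\begin{lemma}\label{lem:algebra}
Let $V_1,\dots,V_s$ be step kernels and $c_1,\dots,c_s$ integers such that $\sum_mc_mZ(V_m)=0$. Then the $c_m$ sum to zero over each weak isomorphism class.
\end{lemma}

\begin{proof}
Each map $F\mapsto t(F,V_m)$ is a homomorphism from the monoid of graphs under disjoint union to $(\mathbb{R},\cdot)$. Distinct homomorphisms are linearly independent, by the Dedekind--Artin lemma. So it suffices to prove that $w:=\sum_mc_mt(F,V_m)$ vanishes for every graph $F$ on $[k]$. For $k=0$ this is the hypothesis at $n=0$.

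Suppose that $k\ge1$ and $w\ne0$. Consider the subring of $\mathbb{R}$ generated by $1/(2w)$ and by the block measures and values of all the $V_m$. A field that is finitely generated as a ring is finite. So the quotient of this ring by a maximal ideal is a finite field $\FF$, of odd order $f$, in which $w\ne0$.

A step kernel $V$ with block measures $a_\mu$ and values $v_{\mu\nu}$ satisfies
\[
Z_n(V;y)=\sum_{\sum n_\mu=n}\frac{n!}{\prod_\mu n_\mu!}\prod_\mu a_\mu^{n_\mu}(1-yv_{\mu\mu})^{\binom{n_\mu}2}\prod_{\mu<\nu}(1-yv_{\mu\nu})^{n_\mu n_\nu}.
\]
For an integer $b\ge1$, put $N_i:=f^{b3^i}$ for $i\in[k]$, and $n:=\sum_iN_i$. Over $\FF$ we have the polynomial identity $(\sum_\mu x_\mu)^n=\prod_i\sum_\mu x_\mu^{N_i}$. So the sum with multinomial weights reduces to a sum over all maps $\sigma$ from $[k]$ to the blocks, with $n_\mu=\sum_{i:\sigma(i)=\mu}N_i$.

Let $h_\mu(y):=(1-yv_{\mu\mu})^{1/2}\in\FF[[y]]$ be given by the binomial series. If $N$ is a power of $f$, then $h(y)^N=h(y^N)$ for all $h\in\FF[[y]]$. In particular $(1-yv_{\mu\mu})^{\binom N2}=h_\mu(y^{N^2})/h_\mu(y^N)$. It follows that the image of $Z_n(V;y)$ in $\FF[y]$ is obtained from the power series
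\[
G_V:=\sum_\sigma\prod_{i=1}^ka_{\sigma(i)}\frac{h_{\sigma(i)}(u_{ii})}{h_{\sigma(i)}(u_i)}\prod_{i<j}\bigl(1-u_{ij}v_{\sigma(i)\sigma(j)}\bigr)
\]
by the substitution $u_i=y^{N_i}$, $u_{ij}=y^{N_iN_j}$ $(i\le j)$. The series $G:=\sum_mc_mG_{V_m}$ does not depend on $b$, and it vanishes under this substitution for every $b$.

The coefficient of $\prod_{ij\in E(F)}u_{ij}$ in $G$ is $\pm w$, so $G\ne0$. By Dickson's lemma, only finitely many monomials of $G$ are minimal under divisibility. Choose $b$ so that $f^b$ exceeds all exponents in these monomials. The numbers $N_i$ and $N_iN_j$ $(i\le j)$ are distinct powers of $f^b$. So the minimal monomials are sent to distinct powers of $y$. Every other monomial of $G$ is a proper multiple of a minimal one, so the lowest of these powers cannot cancel. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For $J\subseteq[q]$ let $W_J:=W[\bigcup_{i\in J}I_i]$.

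\begin{prop}\label{prop:step}
Let $J_1,\dots,J_s\subseteq[q]$, and suppose that every non-empty subset of $J:=\bigcup_mJ_m$ has a diagonal extreme. If $U_1,\dots,U_r$ are kernels with values in $[0,1]$ and
\begin{align}\label{eq:ind}
\sum_{l=1}^rZ(U_l)=\sum_{m=1}^sZ(W_{J_m}),
\end{align}
then every $U_l$ is a step kernel.
\end{prop}

\begin{proof}
We use induction on the pair $(\max_m|J_m|,\,s)$, ordered lexicographically. If $J$ is empty, then \eqref{eq:ind} at $n=1$ shows that all the domains are null, and there is nothing to prove.

Otherwise, let $a$ be a diagonal extreme of $J$, and choose $\eps=\pm1$ so that $\eps(p_{ij}-a)\ge0$ for $i,j\in J$. Put $Q_m:=\eps(W_{J_m}-a)$ and $V_l:=\eps(U_l-a)$. Some $i\in J$ has $p_{ii}=a$, so some $Q_m$ has an independent set of positive measure. By Definition \ref{def:extreme} and \eqref{eq:affine}, the hypotheses of Proposition \ref{prop:removal} hold.

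Use \eqref{eq:affine} to rewrite \eqref{eq:rest} in terms of the $U_l$ and $W$. Each kernel on the right has the form $W_{J'}$, where $J'$ is a proper subset of some $J_m$. By induction, $V[S\setminus K]$ is a step kernel for each $(V,K)\in\cV$. Also $V=0$ on $K^2$, and $V$ is a step function on $(S\setminus K)\times K$ by Proposition \ref{prop:removal}(3). Thus $U_l$ is a step kernel whenever $\cK(V_l)\ne\emptyset$.

Next, \eqref{eq:whole} and \eqref{eq:affine} give
\[
\sum_l|\cK(V_l)|\,Z(U_l)=\sum_m|\cK(Q_m)|\,Z(W_{J_m}),
\]
where $|\cK(\cdot)|$ is the number of sets in the family. Only step kernels have non-zero coefficients here, and some coefficient on the right is positive. By Lemma \ref{lem:algebra}, some step kernel $U_l$ is weakly isomorphic to some $W_{J_m}$. By \eqref{eq:Z}, these two terms cancel in \eqref{eq:ind}. The induction hypothesis applies to the remaining terms.
\end{proof}

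\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U$ be size equivalent to $W$. Proposition \ref{prop:step}, with $r=s=1$ and $J_1=[q]$, shows that $U$ is a step graphon. By Lemma \ref{lem:algebra}, it is weakly isomorphic to $W$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:distinct}}

Let $U$ be size equivalent to $W$. Choose $\eps=\pm1$ so that $Q:=\eps(W-p_{11})\ge0$, and put $V:=\eps(U-p_{11})$. Then $Q$ vanishes only on $I_1^2$. So Proposition \ref{prop:removal} applies, and $\cQ$ consists of the single pair $(Q,I_1)$. By \eqref{eq:refined} with $k=0$, the list $\cV$ also consists of a single pair $(V,K)$.

The numbers $d_j:=\eps(p_{1j}-p_{11})$, $2\le j\le q$, are positive and distinct. By \eqref{eq:refined} with $k=1$, the complement of $K$ splits into sets $B_j$ with $|B_j|=|I_j|$ and $d=d_j$ on $B_j$. Now take $k=2$ and $y=0$ in \eqref{eq:refined}. It shows that $e_2=d\otimes d+\Gamma$ has the same distribution as $d\otimes d$; see \eqref{eq:Gamma}. Comparing second moments gives
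\[
2\iint\Gamma\,d\otimes d+\iint\Gamma^2=0 .
\]
Since $\Gamma$ is positive semidefinite, it vanishes. As $\Gamma$ is the Gram kernel of the functions $\bar V_u$, these vanish for a.e.\ $u$. Thus $V=d_j$ on $B_j\times K$.

Consequently $R_\xi(y)=\prod_i(1-yd(\xi_i))$, and this polynomial determines how many entries of $\xi$ lie in each $B_j$. Fix $i,j\ge2$, and sum \eqref{eq:refined} over the polynomials that are products of $k$ factors equal to $1-yd_i$ or $1-yd_j$. Using \eqref{eq:affine}, we get $Z(U[B_i\cup B_j])=Z(W_{\{i,j\}})$. Every set of one or two indices has a diagonal extreme, so $U[B_i\cup B_j]$ is a step kernel by Proposition \ref{prop:step}. Hence $U$ is a step graphon, and Lemma \ref{lem:algebra} completes the proof. \qed

\subsection{Open Problems}\label{sec:problems}

Our argument needs the tilted sample to concentrate on a set where the graphon is constant, with a gap as in (A3). When the largest and the smallest values both lie off the diagonal, the sample may instead spread over several blocks with different values. This can already happen with three blocks, and we have not been able to treat it.

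\begin{problem}
Is every step graphon size forcible?
\end{problem}

The proofs also use infinitely many sample sizes. In contrast, $X_4$ suffices for constant graphons \cite{Csoka}, and $X_5$ suffices for balanced bipartite graphons \cite{CKP}.

\begin{problem}
Is every $2$-step graphon determined by the distributions of finitely many $X_n$?
\end{problem}

\end{document}
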